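\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Hilbertianity over a fixed subfield and Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
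\maketitle

\begin{abstract}
Bary-Soroker, Fehm and Wiese proved that the intermediate fields of a finite tower of abelian and simple steps over a Hilbertian field are Hilbertian. We show that all Hilbert subsets of such a field meet one and the same finite extension of the base field, and we determine which finite extensions serve for the maximal tower of a given length. This strengthens their theorem on Galois representations, and Jarden's conjecture, in the same way. For a number field $F$ we prove that the Hilbert subsets of $F(A_\tor)$ meet $F$ itself, for all abelian varieties $A/F$, if and only if $F$ is neither totally real nor imaginary quadratic.
\end{abstract}

\section{Introduction}

A {\bf Hilbert subset} of a field $L$ is obtained as follows: fix finitely many irreducible polynomials $f(t,X)\in L[t,X]$, nonconstant and separable in $X$, take the set of $\tau\in L$ for which all the $f(\tau,X)$ are irreducible over $L$, and remove finitely many elements. The field $L$ is {\bf Hilbertian} if none of its Hilbert subsets is empty. It is {\bf Hilbertian over} a subset $R\subseteq L$ if each of them meets $R$, cf.\ \cite{FriedJarden}, \cite[Section 7]{BarySoroker}.

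Many infinite extensions $L$ of a Hilbertian field $K$ are known to be Hilbertian, notably by Kuyk's theorem \cite[Theorem 16.11.3]{FriedJarden}, by Haran's diamond theorem \cite{Haran}, and by the criterion of Bary-Soroker, Fehm and Wiese \cite{BFW}. These statements leave open where the irreducible specializations lie. In general they do not lie in $K$, as $X^2-t$ over $\QQ^\ab$ shows. The proofs in \cite{Haran} and \cite{BFW} find them in a finite extension of $K$ that depends on $f$. Jarden and Razon \cite{JardenRazon} show that they can be taken integral, and over cyclotomic fields Dvornicich and Zannier \cite{DZ} construct them from roots of unity.

In this work we show that a single finite extension of $K$ serves for all $f$. Let $K^{[0]}=K$, and let $K^{[i+1]}$ be the compositum of all finite Galois extensions of $K^{[i]}$ with abelian or simple group. Any tower of $m$ Galois steps over $K$ whose groups are abelian or products of finite simple groups lies in $K^{[m]}$ (see Section~\ref{sec:basic}). Thus \cite[Theorem 1.1]{BFW} says that all fields between $K$ and $K^{[m]}$ are Hilbertian. We prove:

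\begin{thm}\label{thm:tower}
Let $K$ be a Hilbertian field, let $m\geq1$, and let $F/K$ be a finite separable extension. The following are equivalent:
\begin{enumerate}
\item $F\not\subseteq K^{[m-1]}$.
\item Every field $L$ with $F\subseteq L\subseteq K^{[m]}F$ is Hilbertian over $F$.
\end{enumerate}
In particular, every field between $K$ and $K^{[m]}$ is Hilbertian over a finite extension of $K$.
\end{thm}

For example, every Hilbert subset of $\QQ^\ab$ meets every quadratic field. To get the exact condition on $F$ we answer a question on wreath products raised in \cite[Remark 2.12]{BFW}. As a first application we strengthen \cite[Theorem 1.2]{BFW}:

\begin{thm}\label{thm:rep}
For every $n$ there is an integer $m=m(n)$ with the following property. Let $K$ be a Hilbertian field, let $\rho_\ell\colon\Gal(K)\to\GL_n(\overline{\QQ}_\ell)$ be a continuous representation for each prime $\ell$, and let $N$ be the fixed field of $\bigcap_\ell\ker\rho_\ell$. Then $NF$ is Hilbertian over $F$ for every finite separable extension $F/K$ with $F\not\subseteq K^{[m]}$. Moreover, every field between $K$ and $N$ is Hilbertian over a finite extension of $K$.
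\end{thm}

Jarden \cite{Jarden} conjectured that for an abelian variety $A/K$ all fields between $K$ and the torsion field $K(A_\tor)$ are Hilbertian, and this was proved in \cite{BFW}. By Theorem~\ref{thm:rep}, each of these fields is Hilbertian over a finite extension of $K$. For most number fields it turns out that no extension is needed at all. If $Y$ is a smooth projective variety over a number field $k$, we write $k(H^i(Y))$ for the field cut out by the action of $\Gal(k)$ on $\prod_\ell H^i(Y_{\bar k},\QQ_\ell)$.

\begin{thm}\label{thm:arith}
For a number field $F$ the following are equivalent:
\begin{enumerate}
\item $F$ is neither totally real nor imaginary quadratic.
\item $F(A_\tor)$ is Hilbertian over $F$ for every abelian variety $A/F$.
\item For every smooth projective variety $Y$ over a number field $k\supseteq F$, every $i\geq0$, and every field $L$ with $F\subseteq L\subseteq k(H^i(Y))$, each Hilbert subset of $L$ contains a subset of $\cO_F$ of density one.
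\end{enumerate}
\end{thm}

Here density is measured in cubes with respect to a $\ZZ$-basis of $\cO_F$. The torsion field of a nonzero abelian variety contains all roots of unity. So for \emph{every} nonzero abelian variety $A$ over \emph{any} number field $k$, and every irreducible $f\in k(A_\tor)[t,X]$ that is nonconstant in $X$, the polynomial $f(\tau,X)$ is irreducible over $k(A_\tor)$ for a set of $\tau\in\ZZ[\zeta_5]$ of density one.

The proof of Theorem~\ref{thm:tower}, in Sections~\ref{sec:groups} and~\ref{sec:criterion}, rests on Haran's twisted wreath products and on the generalized derived series of \cite{BFW}. Theorem~\ref{thm:rep} follows quickly from it. Theorem~\ref{thm:arith}, which occupies most of Section~\ref{sec:rep}, needs a different method. The closest earlier work is that of Bary-Soroker, Fehm and Petersen \cite{BFP}, Checcoli and Dill \cite{CD}, and Gajda and Petersen \cite{GP}, where torsion fields are compared with abelian extensions of a number field that depends on $A$. We have to find a constraint on these abelian extensions that is independent of $A$. We obtain it from Artin reciprocity and the fact that Frobenius eigenvalues are Weil numbers. It is an analogue, for characters of finite order, of the Artin--Weil constraint on the infinity types of algebraic Hecke characters \cite{Weil}.

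Section~\ref{sec:appl} contains further applications. We determine all number fields over which the torsion field of a given elliptic curve is Hilbertian (Theorem~\ref{thm:fixed}), extend the equivalence of the first two conditions of Theorem~\ref{thm:arith} to finitely generated fields (Theorem~\ref{thm:fg}), and sharpen the diamond theorem (Theorem~\ref{thm:diamond}).

\section{Abelian-simple length of wreath products}\label{sec:groups}

\subsection{Basic theory}\label{sec:basic}

Following \cite{BFW}, for a profinite group $G$ we put $G^{(0)}=G$ and let $G^{(i+1)}$ be the common kernel of all epimorphisms from $G^{(i)}$ onto finite groups that are abelian or simple.

\begin{lem}[{\cite[Lemma 2.7]{BFW}}]\label{lem:basic}
An epimorphism $G\to H$ of profinite groups maps $G^{(i)}$ onto $H^{(i)}$. If $U$ is a closed normal subgroup of $G$, then $U^{(i)}\leq G^{(i)}$.
\end{lem}

By definition, $K^{[m]}$ is the fixed field of $\Gal(K)^{(m)}$, so it is Galois over $K$. Let $K=K_0\subseteq\dots\subseteq K_m$ be a tower of Galois steps whose groups are abelian or products of finite simple groups. If $\Gal(K)^{(i)}\leq\Gal(K_i)$, then Lemma~\ref{lem:basic} gives $\Gal(K)^{(i+1)}\leq\Gal(K_i)^{(1)}\leq\Gal(K_{i+1})$. Hence $K_m\subseteq K^{[m]}$.

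\subsection{Twisted wreath products}

Let $G_0\leq G$ be finite groups and let $G_0$ act from the right on a finite group $A$. Let $I=\Ind_{G_0}^G(A)$ be the group of maps $\phi\colon G\to A$ with $\phi(gh)=\phi(g)^h$ for $g\in G$ and $h\in G_0$. The group $G$ acts on $I$ by $\phi^\sigma(g)=\phi(\sigma g)$, and the {\bf twisted wreath product} is $W=A\wr_{G_0}G=I\rtimes G$.

The group $I$ is a direct product of copies of $A$ indexed by $G/G_0$. Conjugation by $W$ permutes these copies, which gives a transitive action of $W$ on $G/G_0$ that factors through $G$. Each $\phi\in I$ has a support in $G/G_0$, and $\supp(\phi^w)=\supp(\phi)^w$ for $w\in W$. The orbits of a normal subgroup of $G$ all have the same length, which is $1$ exactly when the subgroup lies in $G_0$.

\begin{prop}\label{prop:wreath}
Let $m\geq 0$. If $A\neq1$ and $G^{(m)}\not\subseteq G_0$, then
\[
(A\wr_{G_0}G)^{(m+1)}\cap\Ind_{G_0}^G(A)\neq1 .
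\]
\end{prop}

\begin{rem}
In \cite[Proposition 2.11]{BFW} this is proved when $[G^{(m)}G_0:G_0]>2^m$, and \cite[Remark 2.12]{BFW} asks whether it holds as stated here. The new ingredient is Lemma~\ref{lem:perm}. The reduction to that lemma follows \cite{BFW}.
\end{rem}

\subsection{Proof of Proposition \ref{prop:wreath}}

For a right $\FF_p[G]$-module $V$ and $H\leq G$, let $[V,H]=\sum_{h\in H}V(h-1)$. It suffices to sum over a set of generators of $H$. We define submodules of $V$ by $V_0=V$ and $V_{i+1}=[V_i,G^{(i)}]$. An epimorphism of modules $V\to U$ maps $V_i$ onto $U_i$.

\subsubsection*{Permutation modules}

\begin{lem}\label{lem:perm}
Let a finite group $G$ act transitively on a set $\Omega$, and let $V=\FF_p[\Omega]$. If $G^{(m)}$ acts nontrivially on $\Omega$, then $V_{m+1}\neq0$.
\end{lem}

\begin{proof}
We use induction on $|\Omega|$, for all $G$ and $m$ at once. The case $m=0$ is clear, so let $m\geq1$. By Lemma~\ref{lem:basic} we may assume that the action is faithful. If $g\in G^{(i)}$ has order prime to $p$, then $g-1$ is a semisimple endomorphism of $V$, so
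\begin{equation}\label{eq:coprime}
V(g-1)=V(g-1)^{i+1}\subseteq V_{i+1}.
\end{equation}
We may therefore assume that $G^{(m)}$ is a $p$-group. Let $Z\leq G^{(m)}$ be a minimal normal subgroup of $G$. It is an abelian $p$-group, and all its orbits have length greater than $1$.

\smallskip
\noindent{\sc First Case}: $Z$ is intransitive.

Let $\bar\Omega$ be the set of $Z$-orbits and $\bar V=\FF_p[\bar\Omega]$, a quotient of $V$. If $G^{(m)}$ acts nontrivially on $\bar\Omega$, then $\bar V_{m+1}\neq0$ by induction, and we are done. Otherwise let $j\leq m$ be minimal such that $G^{(j)}$ acts trivially on $\bar\Omega$. Then $j\geq1$, and $\bar V_j\neq0$ by induction. So there are $v\in V_j$ and a $Z$-orbit $\Delta$ such that the coefficients of $v$ on $\Delta$ have nonzero sum.

The projection $V\to U:=\FF_p[\Delta]$ is $G^{(j)}$-equivariant. Since $Z$ is a $p$-group acting transitively on $\Delta$, the elements with coefficient sum zero form the only maximal $Z$-submodule of $U$. Hence $V_j$ projects onto $U$. It follows that $V_{m+1}$ projects onto the module $U_{m-j+1}$, formed with respect to the group $G^{(j)}$. Now $|\Delta|<|\Omega|$, and $(G^{(j)})^{(m-j)}$ contains $Z$ and so acts nontrivially on $\Delta$. By induction, $U_{m-j+1}\neq0$.

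\smallskip
\noindent{\sc Second Case}: $Z$ is transitive.

As $Z$ is abelian, it is regular and equal to its own centralizer in $G$. So every nontrivial normal subgroup $P$ of $G$ contains $Z$, for otherwise $P\cap Z=1$ and $P$ would centralize $Z$. If $P$ is a $p$-group, the same applies to its center, which forces $P=Z$.

Since $G^{(m)}\neq1$, the group $G^{(m-1)}$ is non-abelian, so it is not a $p$-group. Its elements of order prime to $p$ generate a nontrivial normal subgroup of $G$, which contains $Z$. Thus \eqref{eq:coprime} gives $[V,Z]\subseteq V_m$. Identifying $V$ with $\FF_p[Z]$, we get $(y-1)(z-1)\in V_{m+1}$ for all $y,z\in Z$. As $G$ is non-abelian, $|Z|=|\Omega|\geq3$, so we can choose $y,z\neq1$ with $yz\neq1$. Then $(y-1)(z-1)\neq0$.
\end{proof}

\subsubsection*{Induced modules}

\begin{lem}\label{lem:induced}
Let $A$ be a nonzero finite $\FF_p[G_0]$-module and $V=\Ind_{G_0}^G(A)$. If $G^{(m)}\not\subseteq G_0$, then $V_{m+1}\neq0$.
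\end{lem}

\begin{proof}
If $[A,G_0]\neq A$, then $A$ has the trivial module $\FF_p$ as a quotient. So $\FF_p[G/G_0]$ is a quotient of $V$, and Lemma~\ref{lem:perm} applies. If $[A,G_0]=A$, then $V_1=V$, which settles the case $m=0$. For $m>0$ put $H=G^{(1)}$. Restriction of maps is an epimorphism of $H$-modules from $V_1=V$ to $\Ind_{H\cap G_0}^H(A)$, and $H^{(m-1)}\not\subseteq H\cap G_0$. The claim follows by induction on $m$.
\end{proof}

\subsubsection*{The general case}

If $A_0$ is a $G_0$-invariant normal subgroup of $A$, then $W$ maps onto $(A/A_0)\wr_{G_0}G$, and $I$ is the preimage of $\Ind_{G_0}^G(A/A_0)$. By Lemma~\ref{lem:basic} we may thus assume that $A$ is characteristically simple.

Suppose that $A$ is an $\FF_p$-vector space, and put $V=I$. We claim that $V_i\leq W^{(i)}$ for all $i$. If this holds for $i$, then $V_{i+1}=[V_i,W^{(i)}]$ vanishes in every abelian quotient of $W^{(i)}$. It also vanishes in every non-abelian simple quotient, being an abelian normal subgroup. So $V_{i+1}\leq W^{(i+1)}$. Lemma~\ref{lem:induced} now gives $W^{(m+1)}\cap I\neq1$.

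Otherwise $I$ is a product of non-abelian simple groups, and we show that $I\leq W^{(m+1)}$. Assume that $I\leq W^{(i)}$ with $i\leq m$, and that $I$ has nontrivial image in an abelian or simple quotient $S$ of $W^{(i)}$. As $I$ is perfect and normal, $S$ is non-abelian and $I$ maps onto it. Then exactly one simple factor of $I$ has nontrivial image in $S$. This factor is normalized by $W^{(i)}$, so $G^{(i)}$ has a fixed point on $G/G_0$. This contradicts $G^{(m)}\not\subseteq G_0$. Hence $I\leq W^{(i+1)}$.
\qed

\section{Hilbertianity criterion}\label{sec:criterion}

Let $K$ be a Hilbertian field with separable closure $K_s$, and let $F/K$ be a separable extension of finite degree $d$. We identify $F$ with $K^d$ by means of a basis $c_1,\dots,c_d$. It is enough to work inside $K_s$, because a Hilbert subset of a purely inseparable extension contains a Hilbert subset of the smaller field \cite[Proposition 12.3.3]{FriedJarden}.

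By a {\bf cover} we mean a finite Galois extension $\cF/F(t)$. Its constant field is $E=\cF\cap K_s$, and its geometric group is $A=\Gal(\cF/E(t))$. Extending the constants does not change $A$. If $\tau\in F$ is not a branch point, then an $E$-place of $\cF$ above $t\mapsto\tau$ defines a specialization homomorphism
\[
\varphi_\tau\colon\Gal(F)\to\Gal(\cF/F(t)).
\]
It is compatible with restriction to $E$ and unique up to conjugation by $A$. For $F\subseteq N\subseteq K_s$ we put
\[
H(\cF,N)=\{\tau\in F\mid \tau\mbox{ is not a branch point and }\varphi_\tau(\Gal(NE))=A\}.
\]
We call $N$ {\bf strongly Hilbertian over} $F$ if for every cover $\cF$ the set $H(\cF,N)$ contains a separable Hilbert subset of $K^d$, in the sense of \cite[Section 12.1]{FriedJarden}. A Galois extension is {\bf small} if it has only finitely many subextensions of each finite degree. This holds if its group is finitely generated, and it is preserved by finite base change.

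\begin{lem}\label{lem:H}
Let $F\subseteq N\subseteq N'\subseteq K_s$.
\begin{enumerate}
\item Every Hilbert subset of $N$ contains all but finitely many elements of some $H(\cF,N)$. The field $N$ is Hilbertian over $F$ if and only if all the sets $H(\cF,N)$ are infinite.
\item If $\cF\subseteq\cF'$ are covers, then $H(\cF',N')\subseteq H(\cF,N)$.
\item If $N'/N$ is a small Galois extension, then each $H(\cF,N')$ contains some $H(\cF',N)$.
\end{enumerate}
In particular, being Hilbertian over $F$ and being strongly Hilbertian over $F$ both pass to subfields containing $F$ and to small Galois extensions. The second property implies the first.
\end{lem}

\begin{proof}
For Assertion 1, choose $\cF$ to contain the coefficients and the roots of the polynomials $f$ that define the Hilbert subset. The group $\Gal(\cF N/N(t))$ is identified with the subgroup of $\Gal(\cF/F(t))$ that fixes $E\cap N$. For $\tau\in H(\cF,N)$ this subgroup equals $\varphi_\tau(\Gal(N))$. It is transitive on the roots of each $f$, and for all but finitely many $\tau$ these roots specialize bijectively and equivariantly to the roots of $f(\tau,X)$. So $f(\tau,X)$ is irreducible over $N$. Conversely, given $\cF$, the specializations that preserve $\Gal(\cF N/N(t))$ contain a Hilbert subset of $N$ \cite[Lemma 13.1.1]{FriedJarden}. Its elements in $F$ that are not branch points lie in $H(\cF,N)$.

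Assertion 2 holds because the geometric group of $\cF'$ maps onto that of $\cF$.

Assertion 3 is the standard argument of \cite[Proposition 16.11.1]{FriedJarden}. Choose a finite Galois extension $E'/F$ containing $E$ such that $NE'$ contains every subextension of $N'E/NE$ of degree at most $|A|$. Let $\tau\in H(\cF E',N)$, and let $M$ be the extension of $NE$ cut out by $\varphi_\tau$. Then $[M:NE]=|A|$ and $M\cap N'E\subseteq M\cap NE'=NE$. Hence $\varphi_\tau(\Gal(N'E))=A$.
\end{proof}

Let $N/K$ be Galois, let $E/K$ be a finite Galois extension containing $F$, and put $G=\Gal(E/K)$ and $G_0=\Gal(E/F)$. An {\bf obstruction} for $(N,F)$ at $E$ is an epimorphism
\[
\Psi\colon\Gal(NE/K)\to A\wr_{G_0}G
\]
that lifts the restriction map to $G$, where $A$ is a nontrivial finite group with an action of $G_0$. Note that $\Psi^{-1}(\Ind_{G_0}^G(A))=\Gal(NE/E)$. The next result is a variant of Haran's criterion \cite[Theorem 3.2]{Haran}. The difference is that $F$ need not contain the coefficients of the polynomials to be specialized, and can therefore stay fixed.

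\begin{thm}\label{thm:criterion}
Let $N/K$ be Galois. If $(N,F)$ has no obstruction at any sufficiently large $E$, then $NF$ is strongly Hilbertian over $F$.
\end{thm}

\begin{proof}
Let $\cF$ be a cover with geometric group $A$. By Lemma~\ref{lem:H} we may enlarge its constant field $E$. So assume that $E/K$ is Galois, that there is no obstruction at $E$, and that $\cF$ has an unramified $E$-rational place above a point of $F$. The decomposition group of this place is a complement to $A$ in $\Gal(\cF/F(t))$, isomorphic to $G_0$. Its fixed field is regular over $F$, so $\cF$ is generated over $E(t)$ by a root of an absolutely irreducible polynomial in $F[t,X]$.

Put $t=c_1t_1+\dots+c_dt_d$ with independent variables $\mathbf t=(t_1,\dots,t_d)$. By \cite[Lemma 3.1]{Haran}, see also \cite[Lemma 13.8.1]{FriedJarden}, the Galois closure of $\cF(\mathbf t)/K(\mathbf t)$ has group $W=A\wr_{G_0}G$. Here the projection to $G$ is the restriction to $E$, and $\cF(\mathbf t)$ is the fixed field of $\{\phi\in I\mid\phi(1)=1\}$. By \cite[Lemma 13.1.1]{FriedJarden}, for all $\mathbf a$ in a separable Hilbert subset of $K^d$ the specialization $\mathbf t\mapsto\mathbf a$ gives an epimorphism $\Phi\colon\Gal(K)\to W$ over $G$, and $\tau=\sum c_ja_j$ is not a branch point. For $\gamma\in\Gal(E)$ we have $\varphi_\tau(\gamma)=\Phi(\gamma)(1)$.

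The group $J=\Phi(\Gal(NE))$ is normal in $W$ and contained in $I$. Hence $A_0=\{\phi(1)\mid\phi\in J\}$ is a $G_0$-invariant normal subgroup of $A$. Since $\phi(\sigma)=\phi^\sigma(1)$, we have $J\leq\Ind_{G_0}^G(A_0)$. So $\Phi$ induces an epimorphism $\Gal(NE/K)\to(A/A_0)\wr_{G_0}G$. As there is no obstruction at $E$, we get $A_0=A$. This says that $\tau\in H(\cF,NF)$.
\end{proof}

\begin{cor}\label{cor:tower}
If $m\geq1$ and $F\not\subseteq K^{[m-1]}$, then $K^{[m]}F$ is strongly Hilbertian over $F$.
\end{cor}

\begin{proof}
Let $\Gamma=\Gal(K^{[m]}E/K)$, and suppose that $\Psi\colon\Gamma\to W$ is an obstruction. By Lemma~\ref{lem:basic}, the fixed field of $G^{(m-1)}$ is $E\cap K^{[m-1]}$, so $G^{(m-1)}\not\subseteq G_0$. Proposition~\ref{prop:wreath} and Lemma~\ref{lem:basic} give $\gamma\in\Gamma^{(m)}$ with $1\neq\Psi(\gamma)\in I$. But such a $\gamma$ fixes both $K^{[m]}$ and $E$, so $\gamma=1$, a contradiction. Now apply Theorem~\ref{thm:criterion}.
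\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Condition 1 implies Condition 2 by Corollary~\ref{cor:tower} and Lemma~\ref{lem:H}. If $F\subseteq K^{[m-1]}$, then $X^2-X-\tau$ has a root in $K^{[m]}$ for every $\tau\in F$, so Condition 2 fails. Finally let $K\subsetneq L\subseteq K^{[m]}$, and take $m$ minimal. Then $L$ is Hilbertian over $K(\alpha)$ for any $\alpha\in L\smallsetminus K^{[m-1]}$.
\end{proof}

\section{Galois representations}\label{sec:rep}

\subsection{Proof of Theorem \ref{thm:rep}}

We use two facts on a compact subgroup $\Lambda$ of $\GL_n(\overline{\QQ}_\ell)$ from \cite[Lemmas 4.1--4.3 and Corollary 4.6]{BFW}. First, every closed subgroup of $\Lambda$ is finitely generated. Second, as a consequence of the theorem of Larsen and Pink \cite{LarsenPink}, $\Lambda^{(m)}$ is pro-$\ell$ for some $m\geq1$ that depends only on $n$.

It follows that $\Gal(NK^{[m]}/K^{[m]})$ is a subdirect product of finitely generated pro-$\ell$ groups, one for each $\ell$. It is therefore their direct product, and $NK^{[m]}/K^{[m]}$ is small. If $F\not\subseteq K^{[m]}$, then Corollary~\ref{cor:tower} and Lemma~\ref{lem:H} show that every field between $F$ and $NK^{[m]}F$ is strongly Hilbertian over $F$. This proves the first claim. It also proves the second for fields not contained in $K^{[m]}$, and the remaining fields are covered by Theorem~\ref{thm:tower}.
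\qed

\subsection{Representations on \'etale cohomology}\label{sec:etale}

Let $Y$ be a smooth projective variety over a number field $k$. Let $\rho_\ell$ be the representation of $\Gal(k)$ on $H^i(Y_{\bar k},\QQ_\ell)$, of dimension $n$, let $\bar\rho_\ell$ be its semisimplified reduction modulo $\ell$, and let $N=k(H^i(Y))$. For a number field $E\supseteq k$ we write
\[
\Gamma=\Gal(NE/E),\qquad \Gamma_\ell=\rho_\ell(\Gal(E)),\qquad\bar\Gamma_\ell=\bar\rho_\ell(\Gal(E)).
\]
Then $\Gamma\leq\prod_\ell\Gamma_\ell$, and the kernel of $\Gamma_\ell\to\bar\Gamma_\ell$ is pro-$\ell$.

Fix a finite set $\Sigma$ of prime numbers that contains $3$ and those below the primes of bad reduction of $Y$. Then $\rho_\ell$ is unramified outside $\Sigma\cup\{\ell\}$. Let $\fq$ be a prime of $E$ whose norm is a prime number $q\notin\Sigma$. By Deligne \cite{Deligne}, the characteristic polynomial of the geometric Frobenius $\mathrm{Fr}_\fq$ under $\rho_\ell$ has integer coefficients and is independent of $\ell\neq q$, and all its complex roots have absolute value $q^{i/2}$. We need two further known results.

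\begin{thm}[Serre, Hui]\label{thm:SH}
There is a finite extension $k_0/k$ such that for every number field $E\supseteq k_0$ there is an integer $C\geq1$ for which the following hold for all sufficiently large $\ell$.
\begin{enumerate}
\item The subgroup $\Gamma$ of $\prod_{\ell'}\Gamma_{\ell'}$ contains the factor $\Gamma_\ell$.
\item There is a connected reductive subgroup $\bG_\ell$ of $\GL_n$ over $\FF_\ell$ such that $\bar\Gamma_\ell$ is a subgroup of $\bG_\ell(\FF_\ell)$ of index at most $C$.
\item Each maximal torus of $\bG_\ell$ over $\overline{\FF}_\ell$, once diagonalized, is defined inside the diagonal torus by equations $x_1^{e_1}\cdots x_n^{e_n}=1$ with all $|e_j|\leq C$.
\end{enumerate}
\end{thm}

\begin{proof}
By \cite[Th\'eor\`eme 1 and \S3.2]{SerreInd} we have $\Gamma=\prod_\ell\Gamma_\ell$ for some $E$. An open subgroup of this product contains almost all factors, which gives Assertion 1 for every larger $E$. Assertions 2 and 3 are \cite[Theorem 2.0.5]{Hui}. They persist, with a larger $C$, when $E$ is enlarged.
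\end{proof}

From now on $E\supseteq k_0$, and $C$ is as in the theorem. The following consequence is known, cf.\ \cite{CD}, \cite{GP}.

\begin{lem}\label{lem:abelian}
Let $S$ be a finite group. For all sufficiently large $\ell$, every homomorphism $\Gamma_\ell\to S$ factors through $\bar\Gamma_\ell$ and has abelian image.
\end{lem}

\begin{proof}
Let $\ell>C|S|$. The homomorphism kills pro-$\ell$ subgroups, so it factors through $\bar\Gamma_\ell$. Its kernel there has index less than $\ell$ in $\bG_\ell(\FF_\ell)$, and so contains all unipotent elements of that group. Let $\bG^{\rm sc}$ be the simply connected cover of the derived group of $\bG_\ell$. The group $\bG^{\rm sc}(\FF_\ell)$ is generated by unipotent elements \cite[Theorem 12.4]{Steinberg}, and the commutator map of $\bG_\ell$ factors through $\bG^{\rm sc}$. Hence the kernel contains all commutators.
\end{proof}

\begin{lem}\label{lem:frob}
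Let $p$ be a prime number and $r=p\cdot C!$. Let $\fq$ be as above, and assume that the eigenvalues $\alpha_1,\dots,\alpha_n$ of $\mathrm{Fr}_\fq$ generate a torsion-free multiplicative group. Let $E_1$ be obtained from $E$ by adjoining all $r$-th roots of $1,\alpha_1,\dots,\alpha_n$. If $\ell$ is sufficiently large and splits completely in $E_1$, then every homomorphism $\Gamma_\ell\to\ZZ/p\ZZ$ kills $\rho_\ell(\mathrm{Fr}_\fq)$.
\end{lem}

\begin{proof}
The group $\langle\alpha_1,\dots,\alpha_n\rangle$ is free abelian. By choosing $r$-th roots of a basis we find $\beta_1,\dots,\beta_n\in E_1$ with $\beta_j^r=\alpha_j$ that satisfy every multiplicative relation satisfied by the $\alpha_j$. Let $\bar\alpha_j,\bar\beta_j\in\FF_\ell^\times$ be the reductions modulo a prime of $E_1$ above $\ell$. For large $\ell$, a relation $\prod\bar\alpha_j^{e_j}=1$ with all $|e_j|\leq C$ implies $\prod\alpha_j^{e_j}=1$, and hence $\prod\bar\beta_j^{e_j}=1$.

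Let $x\in\bar\Gamma_\ell$ be the semisimple part of $\bar\rho_\ell(\mathrm{Fr}_\fq)$. The unipotent part has order a power of $\ell$. By Lemma~\ref{lem:abelian} it thus suffices to show that $x$ is a $p$-th power in $\bar\Gamma_\ell$.

Choose a maximal torus $\mathbf T$ of $\bG_\ell$ over $\overline{\FF}_\ell$ that contains $x$. Choose a basis in which $\mathbf T$ is diagonal and $x=\mathrm{diag}(\bar\alpha_1,\dots,\bar\alpha_n)$. By Theorem~\ref{thm:SH}.3, $y=\mathrm{diag}(\bar\beta_1,\dots,\bar\beta_n)$ lies in $\mathbf T$. Moreover, $\bar\alpha_j=\bar\alpha_{j'}$ implies $\bar\beta_j=\bar\beta_{j'}$, so by interpolation $y$ is a polynomial in $x$ with coefficients in $\FF_\ell$. Hence $y\in\bG_\ell(\FF_\ell)$. Theorem~\ref{thm:SH}.2 gives $y^{C!}\in\bar\Gamma_\ell$, and $(y^{C!})^p=x$.
\end{proof}

\subsection{A consequence of the reciprocity law}

In this subsection $F$ is a number field that is neither totally real nor imaginary quadratic. Equivalently, $F$ has a non-real embedding and $[F:\QQ]\geq3$. The hypothesis enters through the next lemma. By a {\bf Weil $q$-number} we mean an algebraic number all of whose complex conjugates have the same absolute value $q^{w/2}$, for some $w\in\ZZ$.

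\begin{lem}\label{lem:kummer}
Let $p$ be a prime number, $r$ a positive multiple of $p$, and $E\supseteq F(\mu_p)$ a finite Galois extension of $\QQ$. Let $q$ be a prime number that splits completely in $E$, and let $\pi$ generate a prime ideal of $E$ above $q$. Then there is $\gamma\in\Gal(E)$ such that
\begin{enumerate}
\item $\gamma$ fixes all $r$-th roots of all Weil $q$-numbers, and
\item $\gamma$ moves $\sqrt[p]{\pi}$ and fixes $\sqrt[p]{g\pi}$ for all $1\neq g\in\Gal(E/F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=\Gal(E/\QQ)$ and $G_0=\Gal(E/F)$, and denote restriction to $E$ by a bar. The elements $g\pi$, $g\in G$, generate distinct prime ideals. So their Kummer characters define an epimorphism $\Gal(E)\to\mu_p^G$. For $\gamma\in\Gal(E)$ let $s(\gamma)\subseteq G$ be the support of its image, that is, the set of $g$ for which $\gamma$ moves $\sqrt[p]{g\pi}$. Then $s(\sigma\gamma\sigma^{-1})=\bar\sigma s(\gamma)$ for all $\sigma\in\Gal(\QQ)$.

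Choose $\gamma_0\in\Gal(E)$ with $s(\gamma_0)=\{1\}$. As $F$ is not totally real, there is a complex conjugation $c\in\Gal(\QQ)$ with $\bar c\notin G_0$. Put
\[
\gamma_1=\gamma_0\cdot(c\gamma_0^{-1}c)=(\gamma_0c\gamma_0^{-1})\cdot c.
\]
The first expression shows that $\gamma_1\in\Gal(E)$ and $s(\gamma_1)=\{1,\bar c\}$. Let $U$ be the set of algebraic numbers that have absolute value $1$ under all complex embeddings. Every complex conjugation inverts the elements of $U$. So the second expression shows that $\gamma_1$ and its conjugates fix $U$ pointwise. In particular they fix all roots of unity.

As $[G:G_0]\geq3$, there is $\sigma\in\Gal(\QQ)$ with $\bar\sigma\notin G_0\cup G_0\bar c$. It acts on $\mu_{2r}$ by $\zeta\mapsto\zeta^e$ for an integer $e$, which is prime to $p$. Put
\[
\gamma=\gamma_1^e\cdot\sigma\gamma_1^{-1}\sigma^{-1}.
\]
The two factors have supports $\{1,\bar c\}$ and $\{\bar\sigma,\bar\sigma\bar c\}$. Hence $s(\gamma)\cap G_0=\{1\}$, which is Assertion 2.

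The element $\gamma_1$ multiplies all roots $z$ of $z^{2r}=q$ by one and the same $\zeta\in\mu_{2r}$. Then $\sigma\gamma_1\sigma^{-1}$ multiplies them by $\zeta^e$, so $\gamma$ fixes them. An $r$-th root of a Weil $q$-number has the form $z^wu$ with $u\in U$. This proves Assertion 1.
\end{proof}

We return to the notation of Section~\ref{sec:etale}, with $k\supseteq F$.

\begin{prop}\label{prop:key}
Let $S$ be a finite simple group, and let $E\supseteq k_0(\mu_{|S|})$ be a finite Galois extension of $\QQ$. There is a set $P$ of prime numbers of positive density, all split completely in $E$, and for each $\ell\in P$ a prime $\fL$ of $E$ above $\ell$, with the following property. If an epimorphism $\chi\colon\Gamma\to S$ is unramified at all primes $\fL'\mid\ell$ of $E$ with $\fL'\cap F\neq\fL\cap F$, then it is unramified at $\fL$.
\end{prop}

\begin{proof}
For large $\ell$, the group $\Gamma_\ell$ is a direct factor of $\Gamma$ by Theorem~\ref{thm:SH}.1. It contains the inertia groups of all primes above $\ell$, since the other $\rho_{\ell'}$ are unramified there. If $S$ is non-abelian, then $\chi(\Gamma_\ell)$ is an abelian normal subgroup of $S$ by Lemma~\ref{lem:abelian}, hence trivial. In this case we let $P$ consist of all large primes that split completely in $E$.

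Now let $S=\ZZ/p\ZZ$. Choose a modulus $\mathfrak m$ of $E$ such that an element congruent to $1$ modulo $\mathfrak m$ is a $p$-th power in $E_v$ for all places $v$ above $\Sigma\cup\{\infty\}$. Choose a prime number $q\notin\Sigma$, prime to $\mathfrak m$, that splits completely in the ray class field of $E$ modulo $\mathfrak m$ and in the field cut out by the reduction modulo $3$ of a $\rho_3$-stable lattice. Let $\fq$ be a prime of $E$ above $q$. Then $\fq=(\pi)$ with $\pi\equiv1$ modulo $\mathfrak m$. The eigenvalues of $\rho_3(\mathrm{Fr}_\fq)$ lie in the torsion-free group $1+3\overline{\ZZ}_3$, so Lemma~\ref{lem:frob} applies to $\fq$.

Let $r$ and $E_1$ be as in Lemma~\ref{lem:frob}, and let $\gamma$ be as in Lemma~\ref{lem:kummer}. The fields $E_1$ and $E_2=E_1(\sqrt[p]{g\pi}\mid g\in\Gal(E/\QQ))$ are Galois over $\QQ$, and $\gamma$ fixes $E_1$. Let $P$ be the set of all large $\ell$ for which $\gamma|_{E_2}$ is the Frobenius element of a prime of $E_2$ above $\ell$, and let $\fL$ be the restriction of that prime to $E$. By Chebotarev's theorem $P$ has positive density, and each $\ell\in P$ splits completely in $E_1$. The primes of $E$ above $\fl=\fL\cap F$ are the $g^{-1}\fL$ with $g\in\Gal(E/F)$. By Lemma~\ref{lem:kummer}.2, $\pi$ is not a $p$-th power modulo $\fL$, but it is a $p$-th power modulo each of the other primes above $\fl$.

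Let $\chi$ be as in the statement, and put $\psi=\chi|_{\Gamma_\ell}\circ\rho_\ell\colon\Gal(E)\to\ZZ/p\ZZ$. This character is unramified outside $\Sigma\cup\{\ell\}$, and it agrees with $\chi$ on the inertia groups above $\ell$. Let $\psi_v\colon E_v^\times\to\ZZ/p\ZZ$ be its local components. Artin reciprocity gives $\sum_v\psi_v(\pi)=0$. We check that all terms with $v\neq\fL$ vanish.
\begin{itemize}
\item If $v$ lies above $\Sigma\cup\{\infty\}$, or if $v\mid\fl$ and $v\neq\fL$, then $\pi$ is a $p$-th power in $E_v$.
\item If $v=\fq$, then $\psi_v(\pi)=\pm\psi(\mathrm{Fr}_\fq)=0$ by Lemma~\ref{lem:frob}.
\item At every other place $v\neq\fL$, including those above $\ell$ but not above $\fl$, the character $\psi$ is unramified and $\pi$ is a unit.
\end{itemize}
Hence $\psi_\fL(\pi)=0$. The units of $E_\fL=\QQ_\ell$ modulo $p$-th powers form a group of order $p$, which is generated by $\pi$. So $\psi$ is unramified at $\fL$, and so is $\chi$.
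\end{proof}

\subsection{Complex multiplication}

We now turn to the excluded fields. The construction is in the spirit of Shimura's study \cite{ShimuraCF} of the class fields generated by complex multiplication.

\begin{prop}\label{prop:CM}
Let $F$ be an imaginary quadratic or totally real number field. Put $p=2$ in the first case and $p=3$ in the second. There is an abelian variety $A/F$ such that $\sqrt[p]{\tau}\in F(A_\tor)$ for all $\tau\in F$.
\end{prop}

\begin{proof}
In the first case let $M=F$. In the second let $M$ be the Galois closure of $F(\sqrt{-3})$ over $\QQ$. Then $M$ is a CM field that is Galois over $\QQ$ and contains $\mu_p$. Let $c$ be its complex conjugation. For each CM type $\Phi\subseteq\Gal(M/\QQ)$ choose an abelian variety $A_\Phi$ with complex multiplication by $\cO_M$ of type $\Phi^{-1}$. Let $k\supseteq M$ be a number field over which all $A_\Phi$ and their endomorphisms are defined, and over which they have good reduction everywhere.

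By the main theorem of complex multiplication \cite[\S7]{SerreTate}, the torsion of $B=\prod_\Phi A_\Phi$ is defined over $k^\ab$, and the Artin symbol $\sigma_u$ of a unit id\`ele $u\in\hat\cO_k^\times$ acts on the torsion of $A_\Phi$ as multiplication by $\prod_{\phi\in\Phi}\phi(x)^{-1}$, where $x=N_{k/M}(u)$. These symbols make up $\Gal(k^\ab/k_1)$, where $k_1$ is the Hilbert class field of $k$.

Let $\tau\in F^\times$, and view its Kummer character $\kappa\colon\Gal(M)\to\mu_p$ as a character of the id\`eles of $M$. Then $\sigma_u$ multiplies $\sqrt[p]{\tau}$ by $\kappa(x)$. Suppose that $\sigma_u$ fixes $B_\tor$. In the first case the type $\Phi=\{1\}$ gives $x=1$, so $\kappa(x)=1$. In the second case we compare two types that differ only in that one contains $1$ and the other contains $c$, and we get $x=c(x)$. Since $c$ fixes $\tau$ and inverts $\mu_3$, we have $\kappa(c(x))=\kappa(x)^{-1}$. So again $\kappa(x)=1$. Hence $\sqrt[p]{\tau}\in k_1(B_\tor)$.

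Let $A$ be the Weil restriction of $B_{k_1}$ from $k_1$ to $F$. Its torsion is induced from $B_\tor$ as a Galois module, so $F(A_\tor)\supseteq k_1(B_\tor)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:arith}}

Condition 3 implies Condition 2, since $F(A_\tor)=F(H^1(A))$. Condition 2 implies Condition 1 by Proposition~\ref{prop:CM}, applied to the polynomial $X^p-t$.

Assume Condition 1, and let $N=k(H^i(Y))$. By Lemma~\ref{lem:H} it suffices to show that $H(\cF,N)\cap\cO_F$ has density one for every cover $\cF/F(t)$. Let $A$ now denote the geometric group of $\cF$. We may enlarge the constant field $E$, so assume that it is Galois over $\QQ$ and contains $k_0$, $\mu_{|A|}$ and all finite branch points.

By the quantitative form of Hilbert's irreducibility theorem over $F$ \cite{Cohen}, we have $\varphi_\tau(\Gal(E))=A$ for a set of $\tau\in\cO_F$ of density one. If such a $\tau$ is not in $H(\cF,N)$, then $\varphi_\tau(\Gal(NE))$ is a proper normal subgroup of $A$. So for one of the finitely many simple quotients $A\to S$, the composite $\chi_\tau\colon\Gal(E)\to S$ is an epimorphism that factors through $\Gamma$. Fix this quotient, and let $T$ be the set of $\tau\in\cO_F$ with this property. We have to show that $T$ has density zero.

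Let $\Theta\subseteq E$ be the set of finite branch points of the subextension of $\cF/E(t)$ with group $S$. It is nonempty, because the affine line over $\overline{\QQ}$ is simply connected. Fix $\theta\in\Theta$. By Beckmann's theorem \cite[Proposition 4.2]{Beckmann}, the following holds for all but finitely many primes $v$ of $E$ and all $\tau\in\cO_F$ that are not branch points: $\chi_\tau$ is ramified at $v$ if $v(\tau-\theta)=1$, and it is unramified at $v$ if $v(\tau-\theta')=0$ for all $\theta'\in\Theta$.

Let $P$ be as in Proposition~\ref{prop:key}, let $\ell\in P$ be large, let $\fL$ be the associated prime, and put $\fl=\fL\cap F$. By that proposition, no $\tau\in T$ satisfies both
\begin{enumerate}
\item[(a)] $v_\fL(\tau-\theta)=1$, and
\item[(b)] $v_{\fL'}(\tau-\theta')=0$ for all $\theta'\in\Theta$ and all $\fL'\mid\ell$ with $\fL'\nmid\fl$.
\end{enumerate}
Recall that $\ell$ splits completely in $E$. So (a) holds on $\ell-1$ of the $\ell^2$ classes of $\cO_F$ modulo $\fl^2$, while (b) excludes at most $b=|\Theta|\,[E:F]$ classes modulo each of the other primes of $F$ above $\ell$. Hence $T$ avoids a set of classes modulo $\ell^2\cO_F$ of proportion at least
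\[
\frac{\ell-1}{\ell^2}\Bigl(1-\frac b\ell\Bigr)^{[F:\QQ]-1}\geq\frac1{2\ell}.
\]
By the Chinese remainder theorem, the upper density of $T$ is at most $\prod(1-\frac1{2\ell})$, the product being over any finite set of large primes in $P$. Since $\sum_{\ell\in P}1/\ell$ diverges, $T$ has density zero.
\qed

\begin{rem}
This argument shows that the exceptional set has density zero. We do not know whether it is always thin, that is, whether $N$ is always strongly Hilbertian over $F$. For a given abelian variety we prove this below for all but finitely many $F$.
\end{rem}

\section{Further applications}\label{sec:appl}

\subsection{A fixed abelian variety}

The abelian variety in Proposition~\ref{prop:CM} has to vary with $F$. In this subsection the base field is $K=\QQ$.

\begin{thm}\label{thm:fixed}
Let $A$ be an abelian variety over a number field $k$. Then $k(A_\tor)$ is strongly Hilbertian over all but finitely many of the number fields $F\subseteq k(A_\tor)$. If $A$ is an elliptic curve, then $k(A_\tor)$ is Hilbertian over such an $F$ if and only if $F$ is not contained in the field $\mathrm{End}(A_{\bar k})\otimes\QQ$.
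\end{thm}

\begin{proof}
Let $K_0/\QQ$ be a finite Galois extension with $F\not\subseteq K_0$. We claim that $K_0^\ab F$ is strongly Hilbertian over $F$. If $E\supseteq K_0$, then $\Gal(K_0^\ab E/E)$ is central in $\Gal(K_0^\ab E/K_0)$. Given an obstruction at $E$, the image of the latter group would centralize $I$, and so act trivially on $G/G_0$. This would mean $F\subseteq K_0$. The claim follows from Theorem~\ref{thm:criterion}.

By \cite[Theorem 1.1(d)]{GP} there are a finite extension $k'/k$ and an abelian extension $M/k'$ such that $\Gal(M(A_\tor)/M)$ is finitely generated. Let $K_0$ be the Galois closure of $k'/\QQ$, so that $M\subseteq K_0^\ab$. By the claim and Lemma~\ref{lem:H}, the first assertion holds for all $F\not\subseteq K_0$.

For an elliptic curve take $K_0=\mathrm{End}(A_{\bar k})\otimes\QQ$ instead. Then $k(A_\tor)$ contains $K_0^\ab$ and is a small extension of $kK_0^\ab$. Indeed, without complex multiplication the group of this extension is open in $\mathrm{SL}_2(\hat\ZZ)$ \cite{SerreOpen}, and with complex multiplication it is finite \cite[Chapter 5]{ShimuraBook}. So every $F\not\subseteq K_0$ serves, as before. If $F\subseteq K_0$, then $X^2-\tau$ is reducible over $K_0^\ab$ for all $\tau\in F$.
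\end{proof}

\subsection{Finitely generated fields}

\begin{thm}\label{thm:fg}
Let $K$ be an infinite finitely generated field. Then $K(A_\tor)$ is Hilbertian over $K$ for every abelian variety $A/K$ if and only if $K$ is not a totally real or imaginary quadratic number field.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:arith} we may assume that $K$ is transcendental over its prime field. In positive characteristic the Galois group of $K(A_\tor)\cap K_s$ over $K$ is finitely generated \cite[Theorem 1.1(b)]{GP}, and Lemma~\ref{lem:H} applies with $F=K$.

In characteristic zero write $K$ as a finite extension of a rational function field $\kappa(x)$. Every Hilbert subset of $\bar\kappa K$ contains $a+bx$ for all $(a,b)$ in a nonempty Zariski-open subset of $\bar\kappa^2$, by \cite[Propositions 12.3.3 and 13.2.1]{FriedJarden}. We can take $a,b\in\kappa$, so $\bar\kappa K$ is Hilbertian over $K$. The group $\Gal(\bar\kappa K(A_\tor)/\bar\kappa K)$ is finitely generated \cite[Theorem 1.1(a)]{GP}, and Lemma~\ref{lem:H} applies again.
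\end{proof}

\subsection{Diamonds}

Let $N_1$ and $N_2$ be Galois extensions of a Hilbertian field $K$. Haran's diamond theorem \cite{Haran} asserts the Hilbertianity of each field $L$ between $K$ and $N_1N_2$ that lies in neither $N_1$ nor $N_2$. The groups $\Gal(N_1N_2/N_j)$ commute and act nontrivially on the Galois closure of $L$. So the following result applies to these fields.

\begin{thm}\label{thm:diamond}
Let $K$ be a Hilbertian field and $L/K$ a separable algebraic extension with Galois closure $N$. Assume that $\Gal(N/K)$ has nontrivial closed normal subgroups $D_1,D_2$, possibly equal, with $[D_1,D_2]=1$. Then $L$ is Hilbertian over a finite extension of $K$.
\end{thm}

\begin{proof}
Let $M_j$ be the fixed field of $D_j$. Then $L\not\subseteq M_j$.

Suppose first that $[LM_1:M_1]=2$. Choose a finite subextension $F$ of $L/K$ with $FM_1=LM_1$. Then $F\not\subseteq M_1$, and $N/M_1$ is finite. If $\Psi$ were an obstruction for $(M_1,F)$, the normal subgroup $\Psi(\Gal(M_1E/M_1))$ would meet $I$ trivially. It would then centralize $I$ and act trivially on $G/G_0$, contrary to $F\not\subseteq M_1$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:H}, $L$ is Hilbertian over $F$.

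Otherwise choose $F\subseteq L$ with $[FM_1:M_1]\geq3$ and $F\not\subseteq M_2$. We use Haran's commutator argument. Let $\Psi$ be an obstruction for $(N,F)$, and put $H_j=\Psi(\Gal(NE/M_j))$. The group $[H_1,H_2]$ lies in $\Psi(\Gal(NE/N))$, so it meets $I$ trivially. Hence $H_2$ centralizes $H_1\cap I$. The orbits of $H_j$ on $G/G_0$ have length $[FM_j:M_j]$. So for $x\in G/G_0$ there are $h_j\in H_j$ such that $x$, $x^{h_1}$, $x^{h_2}$ are distinct. If $\phi\in I$ has support $\{x\}$, then $\phi^{-1}\phi^{h_1}\in H_1\cap I$ has support $\{x,x^{h_1}\}$. This set is not stable under $h_2$, a contradiction. We conclude as before.
\end{proof}

\subsection{Infinite towers}

Finally, the conclusion of Theorem~\ref{thm:tower} is strictly stronger than Hilbertianity, and it can fail for an infinite tower whose union is Hilbertian. Let $p_1<p_2<\cdots$ be the prime numbers, let $K_0=\QQ$, and let $K_j$ be the compositum of all cyclic extensions of $K_{j-1}$ of degree $p_j$. Put $N=\bigcup_jK_j$.

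Finitely many irreducible polynomials $f\in N[t,X]$ are defined over some $K_j$ with $p_j>\deg_Xf$. The field $K_j\subseteq\QQ^{[j]}$ is Hilbertian. A specialization $f(\tau,X)$ that is irreducible over $K_j$ stays irreducible over $N$, because the order of $\Gal(N/K_j)$ is prime to $(\deg_Xf)!$. So $N$ is Hilbertian.

On the other hand, a number field $F\subseteq N$ lies in some $K_{j-1}$. Take a regular cyclic extension of $\QQ(t)$ of degree $p_j$. All its specializations at points of $F$ lie in $K_j$. Hence $N$ is not Hilbertian over any number field.

\end{document}
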